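# Uniqueness and Confidence Intervals in Probabilistic Parameter Estimation: Application to X-ray Reflectivity of Layered Films

Claude

*Autonomous unpublished manuscript*

**Abstract**

X-ray reflectivity (XRR) records intensities without phases, and several film structures often fit one curve. Mixture density networks (MDNs) and their successors therefore return several candidates with error bars. Here, we determine how many exact solutions exist and when the error bars are valid. First, in the dynamical Parratt theory with Névot–Croce roughness, a film on a substrate has exactly one solution. The intensity on any interval above the critical edge determines the number of layers and all thicknesses, complex scattering densities and roughnesses, even with unknown scale and background. Absorption and reference layers are not needed, and no structures are excluded as non-generic. Next, the dependence on the parameters is nondegenerate, and almost any $2p+1$ angles determine $p$ parameters with Lipschitz stability. Consequently, an optimally trained single-Gaussian MDN gives asymptotically exact confidence intervals for photon-counting data. Finally, for a film of small contrast $\varepsilon$, the exposure needed to reject the mirror solution is generically of order $\varepsilon^{-4}$. All results are analytical.

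## 1. Introduction

Neural networks have become a standard tool for the rapid analysis of X-ray reflectivity (XRR). The measured curve is compared with a layer model calculated by the recursion of Parratt (1954), and the network returns the thickness, density and roughness of each layer. Kim & Lee (2022) introduced the mixture density network (MDN) of Bishop (1994) for this task. They read the width of a single output Gaussian as a confidence interval (CI) and checked this reading numerically. With several Gaussians they found three candidate structures for a Pt/Co/Pt film, which they attributed to the lack of a one-to-one relation between structure and intensity.

Later methods handle this ambiguity more efficiently. They use prior bounds as network inputs (Munteanu *et al.*, 2024), normalizing flows with likelihood refinement (Starostin *et al.*, 2025), and flow matching for combined measurements (Munteanu *et al.*, 2026). They approximate the posterior distribution, but do not establish whether its separate peaks could ever be distinguished by a single XRR measurement. Likewise, the Fisher information is used to obtain error bars (Durant *et al.*, 2021), which presupposes that it is invertible.

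The existing theory does not settle these questions. In the kinematical approximation, profiles with mirrored derivatives have identical curves (Sivia *et al.*, 1991; Pershan, 1994). Hohage *et al.* (2008) derived uniqueness conditions for rough box models within that approximation, and Kozhevnikov (2003) restricted the possible profiles through high-angle asymptotics. In the dynamical theory, some phase information is present near the critical edge (Zimmermann *et al.*, 2000), but general potentials are not determined by the intensity (Klibanov & Sacks, 1992; Aktosun & Sacks, 1998). Chen (2026) studied phaseless reflection by piecewise constant potentials of compact support, that is, without a substrate. Exact phase determination normally uses additional measurements with reference layers (Majkrzak & Berk, 1995).

We show here that a single dynamical curve determines any finite layer stack on a substrate. To our knowledge, this has not been proved before. The proof combines three older ideas:

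- factorization of exponential sums (Ritt, 1927; Rosenblatt & Seymour, 1982);
- the minimum-phase property of transmission through layers (Claerbout, 1976);
- layer stripping (Bruckstein & Kailath, 1987).

Continuation between the branches of the wave vectors was also used by Christiansen (2006) for resonances of steplike potentials. The new step is to show that the denominator of the Parratt amplitude shares no factor with the other three terms that make up the intensity. We then derive the consequences for CIs and for multiple solutions.

## 2. Layer model and network for X-ray reflectivity analysis

### 2.1 X-ray reflectivity

Let $k=q_z/2$. Medium $0$ is the ambient, media $1,\dots,N$ are layers of thickness $d_j>0$, and medium $N+1$ is the substrate. Medium $j$ has a complex potential $V_j$, equal to $4\pi$ times its scattering length density relative to the ambient. Thus $V_0=0$, and absorption means $\operatorname{Im}V_j<0$. Interface $j$ separates media $j$ and $j+1$. It has step $\Delta_j=V_{j+1}-V_j$ and squared roughness $\tau_j=\sigma_j^2\ge0$.

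Put $k_j=(k^2-V_j)^{1/2}$ and $X_j=e^{2ik_jd_j}$. With the roughness factor of Névot & Croce (1980), the Parratt recursion is

$$r_j=\frac{k_j-k_{j+1}}{k_j+k_{j+1}}\,e^{-2\tau_jk_jk_{j+1}},\qquad \rho_N=r_N,\qquad \rho_j=\frac{r_j+X_{j+1}\rho_{j+1}}{1+r_jX_{j+1}\rho_{j+1}}.\tag{1}$$

The measured curve is

$$I(k)=sR(k)+b,\qquad R=|\rho_0|^2,\tag{2}$$

with scale $s>0$ and constant background $b$.

We call these data a *stack* if $\Delta_0\ne0$, $\Delta_N\neq0$, $\operatorname{Im}V_1\le0$, and $\tau_j=0$ whenever $\Delta_j=0$. A stack is *reduced* if every $\Delta_j\neq0$. Merging equal neighbours reduces a stack without changing its curve. Throughout, the measured range $J=[k_a,k_b]$ lies above the critical edge of the substrate: $k_a>0$ and $k_a^2>\operatorname{Re}V_{N+1}$.

### 2.2 Mixture density network

Let the model depend on a parameter vector $x$ in a compact box $\Omega\subset\mathbb R^p$. At points $\kappa_1,\dots,\kappa_M\in J$ and exposure $n$, the data are independent counts

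$$y_m\sim\text{Poisson}\big(nI(\kappa_m;x)\big).\tag{3}$$

An MDN maps $y$ to a Gaussian mixture in $x$. It is trained by minimizing the expected negative log density, with $x$ drawn from a prior. For one Gaussian with diagonal covariance, the minimizer over all functions of $y$ has the posterior means and standard deviations as its outputs (Bishop, 1994). We call this minimizer the *optimally trained* single-Gaussian MDN.

### 2.3 Algebraic form of the reflectivity

Define

$$F_j(u)=\sum_{\substack{u_l=\pm k_l\\ j<l\le N}}\ \prod_{l=j}^{N}(u_l+u_{l+1})\,e^{\tau_lu_lu_{l+1}}\prod_{l=j+1}^{N}\frac{e^{-iu_ld_l}}{u_l},\qquad u_j=u,\quad u_{N+1}=k_{N+1}.\tag{4}$$

Then $\rho_j=-F_j(-k_j)/F_j(k_j)$. This is immediate for $j=N$. If it holds for $j+1$, summing over $u_{j+1}$ gives

$$F_j(k_j)=C(1+r_jX_{j+1}\rho_{j+1}),\qquad F_j(-k_j)=-C(r_j+X_{j+1}\rho_{j+1})$$

with a common factor $C$, in agreement with equation (1). We write

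$$P=F_0(k),\qquad Q=F_0(-k),\qquad R=\frac{QQ^*}{PP^*},\tag{5}$$

where $f^*(k)=\overline{f(\bar k)}$. For $1\le l\le N$, both $P$ and $Q$ are even in $k_l$ and have at most a simple pole at $k_l=0$, so they are entire in $k_l^2$. They are therefore analytic on $k\ge k_a$. An identity that is polynomial in these functions and their conjugates, and holds at infinitely many points of $J$, thus holds for all large $k$.

**The coefficient field.** Let $\mathcal V$ be a finite set containing $0$, all potentials under consideration, and their conjugates. For $W\in\mathcal V$, let $k_W=(k^2-W)^{1/2}$ with $k_W\sim k$ at infinity. Let $K$ be the field generated over $\mathbb C$ by the $k_W$.

The radicands $k^2-W$ are distinct linear polynomials in $k^2$. Hence the products of distinct $k_W$ form a basis of $K$ over $\mathbb C(k^2)$, and each $k_W$ can be changed in sign separately by an automorphism of $K$. Let $\omega$ be the automorphism that changes only the sign of $k_0=k$.

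**The ring of exponential sums.** Let $\Gamma\subset K$ be the complex span of the $k_W$ and the products $k_Wk_{W'}$ with $W\ne W'$. Every nonzero element of $\Gamma$ is nonconstant. Let $\Lambda$ be the ring of finite sums $\sum c_ge^g$ with $c_g\in K$ and $g\in\Gamma$. It contains $P$, $Q$, $P^*$ and $Q^*$. The next fact is classical.

**Lemma 1.** *The functions $e^g$, $g\in\Gamma$, are linearly independent over $K$.*

*Proof.* Normalize a shortest relation so that one term equals $1$. Its derivative is shorter and hence trivial. So every other term $ce^g$ satisfies $dc/c=-dg$ with $g\ne0$. On the compact Riemann surface of $K$, the form $dc/c$ has at most simple poles. The nonconstant function $g$ has a pole, so $dg$ has a pole of order at least two. This is a contradiction. ∎

Thus $\Lambda$ is the group ring $K[\Gamma]$, and its units are the nonzero single terms $ce^g$. Any finitely many elements lie in a Laurent polynomial ring over $K$, where factorization is unique. In particular, if $f$ divides $h_1h_2$ and is coprime to $h_1$, then $f$ divides $h_2$.

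The automorphisms of $K$ described above act on $\Lambda$ through both coefficients and exponents. By the evenness of equation (4),

$$\omega P=Q\qquad\text{if }V_{N+1}\ne0.\tag{6}$$

This holds even if some layers equal the ambient.

**Depth and degree.** If $g\in\Gamma$ has coefficient $a_W$ on $k_W$, define its *depth* as $\ell(g)=\operatorname{Im}\sum_Wa_W$. Conjugation reverses depth. The *degree* of $c\in K^\times$ is the integer $\nu$ for which $c/k^\nu$ has a finite nonzero limit at infinity. For nonzero $f\in\Lambda$, define:

- $\ell_-(f)$ and $\ell_+(f)$, the least and greatest depths of its terms;
- $f^{\rm lo}$, the sum of its terms of least depth;
- $\mu(f)$, the greatest depth among its terms of maximal degree.

Since $K[\Gamma]$ has no zero divisors, $\ell_\pm$ are additive under multiplication and $f^{\rm lo}$ is multiplicative. The latter therefore extends to quotients. The leading coefficients of the terms of maximal degree form an element of $\mathbb C[\Gamma]$, which is also multiplicative. Hence $\mu$ is additive too.

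Clearly $\ell_-\le\mu\le\ell_+$. By additivity, if $\mu(f)=\ell_-(f)$, then the same equality holds for every factor of $f$. The same is true of the equality $\mu(f)=\ell_+(f)$.

**Lemma 2.** *Let $P$ belong to one stack, and let $P'$ and $Q'$ belong to any stack, possibly the same one. Then $P$ is coprime to each of $P'^*$, $Q'$ and $Q'^*$.*

*Proof.* Let $D=\sum d_l$. The term of $F_0(\pm k)$ with $u_l=\eta_lk_l$ has depth $-\sum\eta_ld_l$. The extreme depths $-D$ and $D$ arise only when all $\eta_l$ are $+1$ or all are $-1$, respectively. These terms are nonzero because $\Delta_0\Delta_N\ne0$.

The sum $k_l+k_{l+1}$ has degree $1$. The difference $k_l-k_{l+1}=\Delta_l/(k_l+k_{l+1})$ has degree $-1$ or vanishes. A nonzero term whose sequence $(\pm,\eta_1,\dots,\eta_N,+)$ has $m$ sign changes therefore has degree $1-2m$.

In $P$, the all-plus term has $m=0$ and every other term has $m\ge2$. Hence $\mu(P)=\ell_-(P)$ and $\mu(P^*)=\ell_+(P^*)$.

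In $Q$, every term has $m\ge1$, and both extreme terms have $m=1$. Hence $\mu(Q)=\ell_+(Q)$ and $\mu(Q^*)=\ell_+(Q^*)$.

A common factor $f$ of $P$ and one of $P'^*,Q',Q'^*$ thus satisfies $\ell_-(f)=\mu(f)=\ell_+(f)$. So $f=f^{\rm lo}$, and $f$ divides $P^{\rm lo}$. Since $P^{\rm lo}$ is a single term, $f$ is a unit. ∎

For a reduced stack, the all-plus terms of equation (4) also give

$$\rho_j^{\rm lo}=r_j.\tag{7}$$

## 3. Results and discussion

### 3.1 Uniqueness of the layer structure

**Theorem 1.** *Consider two reduced stacks, each with its own number of layers, scale and background. Suppose that either*

*(i) both substrates differ from the ambient, or*

*(ii) all layers of both stacks absorb.*

*If $I=I'$ at infinitely many points of $J$, then $N=N'$, $s=s'$, $b=b'$, and all $V_j$, $d_j$ and $\sigma_j$ coincide.*

*Proof.* **Denominator.** By analyticity, $I=I'$ for all large $k$. There $r_j=O(k^{-2})$ and $X_j$ is bounded, so $R$ and $R'$ tend to zero and $b=b'$. By Lemma 1,

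$$s\,QQ^*P'P'^*=s'\,Q'Q'^*PP^*\tag{8}$$

holds in $\Lambda$. Lemma 2 shows that $P$ divides $P'$ and, symmetrically, that $P'$ divides $P$. So $P'$ is a unit multiple of $P$.

**Numerator.** In case (i), equation (6) shows that $Q'$ is a unit multiple of $Q$.

In case (ii), equation (8) shows that $Q'Q'^*$ is a unit multiple of $QQ^*$. Define a second depth using only the $a_W$ with $\operatorname{Im}W<0$. It equals $\ell$ on the terms of $Q$ and vanishes on those of $Q'^*$. All terms of a common factor of $Q$ and $Q'^*$ therefore have the same second depth. Such a factor divides the single term $Q^{\rm lo}$ and is a unit. Hence $Q$ divides $Q'$, and by symmetry $Q'$ divides $Q$.

In both cases $\rho_0'=w\rho_0$ for a unit $w$, and equation (7) gives $w=r_0'/r_0$.

**Surface.** The equality $sR=s'R'$ now becomes $s\,r_0r_0^*=s'r_0'r_0'^*$. Each side is a single term, so exponents and coefficients agree separately. The exponents behave as $-4\tau_0k^2$ and $-4\tau_0'k^2$, whence $\tau_0=\tau_0'$. The coefficient has the expansion

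$$\ln\left(s\left|\frac{k-k_1}{k+k_1}\right|^2\right)=\ln\frac{s|V_1|^2}{16k^4}+\frac{\operatorname{Re}V_1}{k^2}+\frac{3\operatorname{Re}(V_1^2)}{8k^4}+O(k^{-6}).\tag{9}$$

It determines $\operatorname{Re}V_1$ and $(\operatorname{Im}V_1)^2$. Because $\operatorname{Im}V_1\le0$, it determines $V_1$ and then $s$. Thus $w=1$ and $\rho_0=\rho_0'$.

**Buried layers.** Suppose that $\rho_j=\rho_j'$, $r_j=r_j'$ and $V_{j+1}=V_{j+1}'$. Inverting equation (1) gives

$$X_{j+1}\rho_{j+1}=\frac{\rho_j-r_j}{1-r_j\rho_j},\tag{10}$$

where the left side is read as zero for $j=N$. The right side is the same for both stacks. If it vanishes, then $N=N'=j$ and we are done.

Otherwise, equation (7) gives $X_{j+1}r_{j+1}=X'_{j+1}r'_{j+1}$. Equality of the coefficients gives $V_{j+2}=V_{j+2}'$. Equality of the exponents then gives $d_{j+1}=d_{j+1}'$ and $\tau_{j+1}=\tau_{j+1}'$. Hence $\rho_{j+1}=\rho'_{j+1}$, and the induction continues. ∎

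Repeated materials, commensurate thicknesses and periodic multilayers are all included. Case (i) also applies to neutrons without absorption. The hypothesis cannot simply be dropped: a lossless free-standing film with sharp interfaces has the same transmittance, and hence the same reflectivity, when it is reversed.

Theorem 1 also holds after convolution with a known Gaussian resolution function in $k$ or in $\ln k$, provided that $R$ is bounded. (In the first case $I$ is extended evenly.) The smeared curve is analytic, so its values on $J$ determine it everywhere, and Gaussian convolution is injective on bounded functions.

### 3.2 Sensitivity to the parameters and number of angles

Uniqueness alone does not give error bars of order $n^{-1/2}$, because some combination of parameters might affect the curve only at second order. We now exclude this. Let $\delta$ denote a first-order variation, with $\tau_j$ as the roughness coordinate.

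**Theorem 2.** *Consider a stack with $V_{N+1}\ne0$ and $\tau_j|\Delta_j|<1$ for all $j$. Vary all its parameters, including $s$ and $b$, subject to two conventions: $\delta V_1$ is real if $V_1$ is real, and $\delta d_j=\delta\tau_j=0$ if $\Delta_j=0$. If $\delta I$ vanishes at infinitely many points of $J$, the variation is zero.*

*Proof.* Again $\delta I=0$ for all large $k$. Equation (1) gives $\rho_0=O(k^{-2})$ and $\delta\rho_0=O(1)$, so $\delta b=0$.

Since $\delta k_j=-\delta V_j/(2k_j)$ lies in $K$, both $\delta P$ and $\delta Q$ lie in $\Lambda$, with all depths in $[-D,D]$. We have

$$\frac{\delta s}{s}+\frac{\delta Q}{Q}+\frac{\delta Q^*}{Q^*}-\frac{\delta P}{P}-\frac{\delta P^*}{P^*}=0.\tag{11}$$

Clearing denominators shows that $P$ divides $P^*QQ^*\delta P$. By Lemma 2, $\delta P=cP$ for some $c\in\Lambda$. Since $\ell_\pm(P)=\pm D$, every term of $c$ has depth zero. The terms of depth $-D$ then give $c=\delta(P^{\rm lo})/P^{\rm lo}\in K$.

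The variation preserves evenness in $k_1,\dots,k_N$, so $\omega(\delta P)=\delta Q$ and $\delta Q=(\omega c)Q$. Thus $\delta\rho_0=\lambda\rho_0$ with $\lambda=\omega c-c$. Comparing terms of depth $-D$ gives $\lambda=\delta r_0/r_0$.

Whenever $\delta V_j=0$ and $\Delta_j\ne0$, direct differentiation gives

$$\frac{\delta r_j}{r_j}=\frac{k_j}{k_{j+1}}\left[\left(\frac1{\Delta_j}+\tau_j\right)\delta V_{j+1}-2k_{j+1}^2\,\delta\tau_j\right].\tag{12}$$

Equation (11) reads $\delta s/s+\lambda+\lambda^*=0$. By equation (12), $\omega$ changes the signs of $\lambda$ and $\lambda^*$. Hence $\delta s=0$ and $\lambda+\lambda^*=0$.

If $V_1$ is real, then $\lambda^*=\lambda$. Otherwise, the automorphism that reverses only $k_1$ changes the sign of $\lambda$ and fixes $\lambda^*$. In both cases $\lambda=0$. Since $1+\tau_0\Delta_0\neq0$, equation (12) gives $\delta V_1=\delta\tau_0=0$. By equation (10), $\delta(X_1\rho_1)=0$.

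Now suppose that $1\le j\le N$, $\delta V_j=0$ and $\delta(X_j\rho_j)=0$. Write $X_j\rho_j=f/h$ with $f=-X_jF_j(-k_j)$ and $h=F_j(k_j)$. In the identity $h\,\delta f-f\,\delta h=0$, the least possible depth arises only from the all-plus terms. Their contribution gives $\delta(X_jr_j)=0$.

If $\Delta_j\ne0$, this equation is

$$2ik_{j+1}\,\delta d_j+\left(\frac1{\Delta_j}+\tau_j\right)\delta V_{j+1}-2k_{j+1}^2\,\delta\tau_j=0.$$

The left side is a polynomial in $k_{j+1}$, so all three variations vanish. If $\Delta_j=0$, the equation is $X_j\,\delta V_{j+1}/(4k_j^2)=0$, and the other two variations vanish by convention.

In both cases $\delta r_j=\delta\rho_j=0$. Equation (10) continues the induction to the substrate. ∎

For fitting, we call a model *regular* if $x\mapsto(V_j,d_j,\tau_j,s,b)$ is analytic near $\Omega$, has fixed $N$, and is injective with injective differential on $\Omega$. We require throughout $\Omega$ that the data form a stack with $V_{N+1}\ne0$, $b>0$ and $P\neq0$ on $J$. The potential $V_1$ must be either always absorbing or always real. Finally, one of the following must hold:

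- **(A)** All stacks are reduced and $\tau_j|\Delta_j|<1$.
- **(B)** All interfaces are sharp and the thicknesses do not depend on $x$.

Type (A) is the usual box model. For the Pt/Co/Pt ranges of Kim & Lee (2022), $\tau_j|\Delta_j|$ is below $0.15$. Type (B) describes a profile cut into fixed slices. Theorem 1 (after merging equal neighbours) and Theorem 2 apply to both types.

Put $h(x)=\big(I(\kappa_m;x)^{1/2}\big)_{m=1}^M$.

**Corollary.** *For a regular model and almost every choice of $M\ge2p+1$ points in $J$, there is a constant $\gamma>0$ such that*

$$\|h(x)-h(x')\|\ge\gamma\|x-x'\|\qquad\text{for all }x,x'\in\Omega.\tag{13}$$

*There is also a number $M_0$, depending only on the model and $J$, such that this conclusion holds for every choice of at least $M_0$ distinct points.*

*Proof.* We use the dimension count of Sontag (2002). Sets defined by analytic equations on compact boxes are definable in the o-minimal structure $\mathbb R_{\rm an}$, and three standard facts apply (van den Dries & Miller, 1996):

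1. The finite fibres of a definable family have uniformly bounded size.
2. A definable set with finite fibres has dimension at most that of its base.
3. Projection does not increase dimension.

For $x\ne x'$, Theorem 1 shows that $I(\cdot\,;x)-I(\cdot\,;x')$ has finitely many zeros in $J$. Hence the set of $(x,x',\kappa_1,\dots,\kappa_M)$ with $x\ne x'$ and $h(x)=h(x')$ has dimension at most $2p$. Its projection to $J^M$ has measure zero.

By Theorem 2, the same argument applies to pairs $(x,v)$ with $\|v\|=1$ and $\partial_vh(x)=0$. Fact 1 supplies $M_0$. For the stated choices of points, $h$ is therefore injective with injective differential.

If inequality (13) failed, there would be pairs whose difference quotients tend to zero. By compactness and injectivity, a subsequence of these pairs would converge to a single point. A limiting direction would then lie in the kernel of the differential, which is impossible. ∎

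For a trilayer with ten parameters, 21 generic angles thus suffice.

The corollary also covers sliced error-function profiles, the kind of forward model used by Kim & Lee. Fix the surface position and the slicing window, and keep the steps nonzero and the widths bounded away from zero. The derivative of the profile is a sum of distinct Gaussians, which are linearly independent over the polynomials. So the parameters determine the profile injectively and with injective differential. By analyticity and fact 1, the same is true of its values on any sufficiently fine slicing. If the first slice absorbs and the last differs from the substrate, this gives a model of type (B).

### 3.3 Confidence intervals from a single Gaussian

Fix a regular model and points satisfying inequality (13). Let

$$T(x)=\|\sqrt y-\sqrt n\,h(x)\|^2,$$

with square roots taken componentwise. Let $c(x)$ be the $(1-\alpha)$-quantile of $T(x)$ when $x$ is true. The region of Neyman (1937) is $\mathcal C=\{x\in\Omega:T(x)\le c(x)\}$. Its coverage is automatic, and the new information below concerns its size.

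Let $H$ be the Jacobian of $h$ at the true parameter $x_0$. The Fisher information per unit exposure is $\mathcal F=4H^{\mathsf T}H$, which is invertible by the corollary.

**Theorem 3.**

*(a) For every $n$ and $x_0\in\Omega$, the region $\mathcal C$ contains $x_0$ with probability at least $1-\alpha$. For all data,*

$$\operatorname{diam}\mathcal C\le\frac{2}{\gamma}\sqrt{\frac{c_\alpha}{n}},\qquad c_\alpha=2M\ln3+2\ln(1/\alpha).\tag{14}$$

*(b) Let $x_0$ be interior to $\Omega$, and let the prior density be continuous and positive. As $n\to\infty$, the posterior approaches one Gaussian with covariance $(n\mathcal F)^{-1}$ in total variation. Its mass farther than any fixed $\zeta>0$ from $x_0$ is at most $\exp[-(\gamma^2\zeta^2-o(1))n]$. Both statements hold in probability.*

*(c) Under the assumptions of (b), the outputs $\hat\mu_i$ and $\hat\sigma_i$ of the optimally trained single-Gaussian MDN satisfy*

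$$\frac{\hat\mu_i-x_{0,i}}{\hat\sigma_i}\Rightarrow\mathcal N(0,1),\qquad n\hat\sigma_i^2\to(\mathcal F^{-1})_{ii}\ \text{ in probability}.\tag{15}$$

*Its error bars are therefore asymptotically exact CIs and attain the Cramér–Rao bound.*

*Proof.* Put $L(y,a)=y\ln(y/a)-y+a$. The inequality $\ln t\le t-1$, applied to $t=\sqrt{a/y}$, gives

$$L(y,a)\ge(\sqrt y-\sqrt a)^2.\tag{16}$$

(a) Let $y$ be Poisson with mean $a$, and put $U=(\sqrt y-\sqrt a)^2$. The two Chernoff bounds have exponent $L$, so $\Pr(U\ge u)\le2e^{-u}$. Integration gives $\mathbb Ee^{U/2}\le3$. Hence, when $x$ is true, $\Pr(T(x)\ge c_\alpha)\le3^Me^{-c_\alpha/2}=\alpha$, and so $c(x)\le c_\alpha$.

Two points of $\mathcal C$ therefore satisfy $\sqrt n\,\|h(x)-h(x')\|\le2\sqrt{c_\alpha}$. Inequality (13) gives the bound (14).

(b) This is the Bernstein–von Mises argument (van der Vaart, 1998), with inequality (13) providing global control. The vector $e_n=\sqrt y-\sqrt n\,h(x_0)$ converges in law to $e\sim\mathcal N(0,\tfrac14\mathrm{Id})$. By Skorokhod's representation, we may assume almost sure convergence.

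With $x=x_0+t/\sqrt n$, the posterior density of $t$ is proportional to the prior times

$$\exp\Big[-\sum_mL\big(y_m,nI(\kappa_m;x)\big)\Big].$$

For fixed $t$, this factor tends to $\exp(-2\|e-Ht\|^2)$, because $L(y,a)\sim2(\sqrt y-\sqrt a)^2$ as $y/a\to1$. By inequalities (13) and (16), it is bounded on the whole box by

$$\exp\big[-(\gamma\|t\|-\|e_n\|)_+^2\big].$$

Dominated convergence gives convergence in total variation, and of all moments, to the Gaussian with mean $(H^{\mathsf T}H)^{-1}H^{\mathsf T}e$ and covariance $\mathcal F^{-1}$. Integrating the same bound over $\|t\|>\zeta\sqrt n$ gives the tail estimate.

(c) The limiting mean has law $\mathcal N(0,\mathcal F^{-1})$. Convergence of the first two posterior moments gives equation (15). ∎

Part (a) holds however well a network has been trained. Each candidate returned by an MDN or a flow can be tested for membership in $\mathcal C$, and all accepted candidates lie within the distance (14) of one another. Part (c) extends to a finite network whose outputs differ from the optimal ones by $o(n^{-1/2})$ in probability.

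Noise must be included in the training data for this interpretation. For noise-free curves, inequality (13) makes $x$ a function of the input, so the exact posterior is a point mass. The widths of a network trained on such curves then describe its approximation error, rather than the uncertainty of a measurement.

### 3.4 Multiple solutions at finite exposure

Distinct candidates are always distinguishable in principle, but the exposure required can be large. We calculate its order for the mirror ambiguity.

Consider a reduced stack with $N\ge1$, sharp interfaces, real potentials $V_j=\varepsilon U_j$ and $U_{N+1}\ne0$. Its mirror has

$$\tilde U_j=U_{N+1}-U_{N+1-j},\qquad\tilde d_j=d_{N+1-j}.$$

Take $s=1$ and $b=\varepsilon^2b_0$ with fixed $b_0\ge0$. Keep the measurement points fixed as $\varepsilon\to0$.

**Proposition.** *If $n\varepsilon^4\to0$, the sum of the two error probabilities of every test between the stack and its mirror tends to at least one. Suppose instead that $n\varepsilon^4\to\infty$ and that the mean film potential differs from half the substrate potential. Then, for almost every choice of points, the likelihood-ratio test distinguishes them with errors tending to zero.*

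*Proof.* The Hellinger affinity of the two Poisson laws is $\exp(-n\|h-\tilde h\|^2/2)$. Their total variation distance is therefore at most $\sqrt n\|h-\tilde h\|$. The sum of errors of the likelihood-ratio test is at most the affinity. So it suffices to estimate $\|h-\tilde h\|$.

Put $z_j=\sum_{l\le j}d_l$ and $A_j=U_{j+1}-U_j$. Uniformly on $J$,

$$\rho_0=\sum_jr_j\,e^{2i\sum_{l\le j}k_ld_l}+O(\varepsilon^3)=\frac{\varepsilon}{4k^2}\sum_jA_je^{2ikz_j}+O(\varepsilon^2).\tag{17}$$

Mirroring conjugates the last sum and multiplies it by $e^{2ikD}$. Hence $|\rho_0|-|\tilde\rho_0|=O(\varepsilon^2)$ and $\|h-\tilde h\|=O(\varepsilon^2)$. This proves the first claim.

For the second claim, write $R-\tilde R=\varepsilon^3G(k)+O(\varepsilon^4)$. By equation (17), $G$ is a trigonometric sum with rational coefficients. Only the pair of interfaces $(0,N)$ contributes to its frequency $2D$.

With $S=\sum U_ld_l$, we have $2\sum k_ld_l=2kD-\varepsilon S/k+O(\varepsilon^2)$. The mirror replaces $S$ by $U_{N+1}D-S$. The coefficient of $\sin2kD$ in $G$ is therefore

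$$\frac{A_0A_N\,(2S-U_{N+1}D)}{8k^5},\tag{18}$$

which is nonzero by hypothesis. So $G$ has finitely many zeros in $J$. At every other point, $I$ and $\tilde I$ are $O(\varepsilon^2)$, and $|I^{1/2}-\tilde I^{1/2}|$ is at least a positive constant times $\varepsilon^2$. ∎

Equation (18) shows that refraction shifts the total-thickness fringes of the two films by different amounts. Below the threshold, any confidence region that is valid at both structures must contain both with probability at least $1-2\alpha-o(1)$. A multimodal network remains necessary in this regime.

## 4. Conclusion

We proved that the dynamical reflectivity of a finite layer stack on a substrate determines all of its parameters from intensity alone. For regular models, almost any $2p+1$ angles give Lipschitz stability. It follows that valid confidence regions shrink to one solution at the rate $n^{-1/2}$, and that an optimally trained single-Gaussian MDN gives asymptotically exact and efficient CIs. Within these models, multiple candidates arise from finite precision or network error. For weak contrast, the mirror candidate generically persists up to an exposure of order $\varepsilon^{-4}$.

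The results assume that the layer model is correct. The constants $\gamma$ and $M_0$ are not given explicitly, and the convergence of network training is not addressed. Uniqueness for a continuous error-function profile, without slicing or the Névot–Croce factor, is not covered by the present argument.
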